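# Sharp entropy decay, the exact second gap, and cutoff for the grand canonical Kac model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beck and Bonetto proved that relative entropy in the grand canonical Kac model decays at the rate $\rho$ at which particles leave, whatever the collision rate. We show that under a fourth moment condition it decays at a strictly larger rate, uniformly in the size of the system. The optimal rate is the second spectral gap, which we determine for all parameters. We also prove cutoff in entropy and total variation, at an explicit time with two phase transitions in the collision rate. Finally, we prove quantitative propagation of chaos, uniformly in time.

## 1. Results

### The model

A configuration is a finite unordered list $v=(v_1,\dots,v_N)$ of real velocities. Fix $\mu,\rho,\lambda>0$ and put $n=\mu/\rho$.

- Particles enter at rate $\mu$ with standard Gaussian velocities.
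- Each particle leaves at rate $\rho$.
- Each unordered pair collides at rate $\lambda/n$, which rotates $(v_i,v_j)$ by a uniform angle $\Theta$.

This is the model of [BB], with velocities rescaled. Let $\mathcal L$ be its generator and $P_t$ the law of the configuration $V_t$. The process is reversible for the state $\Gamma$ in which $N$ has the Poisson weights $\pi_N=e^{-n}n^N/N!$ and the velocities have the standard Gaussian law $\gamma_N$.

Write $D(\cdot\|\cdot)$ for relative entropy, $S(P)=D(P\|\Gamma)$, and $\operatorname{Ent}(\nu)=D(\nu\|\gamma_N)$ for a law $\nu$ on $\mathbb R^N$.

### Previously known results

The best results I know for this model are those of Beck and Bonetto [BB, Theorems 2–5].

1. The spectral gap of $-\mathcal L$ is $\rho$, with multiplicity two. Let $\Delta$, the *second gap*, be the bottom of the remaining nonzero spectrum. If $n>256$ and $\rho>\lambda/4+2\lambda/\sqrt n$, then $\rho+\lambda/4-2\lambda/\sqrt n<\Delta\le\rho+\lambda/4$.
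2. Under domain conditions, $S(P_t)\le e^{-\rho t}S(P_0)$. The underlying Poisson entropy inequality goes back to Wu [Wu].
3. Chaos propagates for each fixed time. A quantitative version that is uniform in time is left open.

For the thermostatted model with a fixed particle number, the second gap was computed in [BLV], and uniform propagation of chaos was proved in [CT]. For closed systems, [CQS] proves Wasserstein cutoff, and [JM] proves total variation cutoff for Kac's walk started from a coordinate vector.

### New results

Let $\nu_N$ be the symmetric law of the velocities under $P_0$, given $N$. Set
$$\mathcal M(P_0)=\mathbb E_{P_0}\Big[\Big(1+\frac Nn\Big)\operatorname{Ent}(\nu_N)+\frac{(n+N+|v|^2)^2}{n}\Big].$$

**Theorem 1 (entropy decays at the second gap).**

(a) There is $C$, depending only on $\lambda/\rho$, such that for all $n>0$, $t\ge0$ and $P_0$,
$$S(P_t)\le C(1+\rho t)^2e^{-\Delta t}\Big(\mathcal M(P_0)+\mathbb E_{P_0}\sum_i v_i^4\Big).\tag{1}$$

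(b) The rate is optimal for every fixed $n,\lambda,\rho$. If $r>\Delta$, the factor $C(1+\rho t)^2e^{-\Delta t}$ cannot be replaced by $C'e^{-rt}$ for any $C'$.

(c) An assumption beyond finite entropy is needed to improve on the rate $\rho$: for each $t$, $\sup_{P_0}S(P_t)/S(P_0)\ge e^{-\rho t}$.

The product states of [BB] are Poisson processes with intensity $nF$. If $F$ has finite entropy and fourth moment, the last factor in (1) is $O(n)$, the same order as $S(P_0)$.

**Theorem 2 (the second gap).** For all parameters, $\Delta$ is a simple eigenvalue and $\Delta=\rho(1+s)$ with $0<s<1$. Put $\kappa=\lambda/(4\rho)$. Then $s$ is the unique root in $(0,1)$ of the continued fraction equation $s=X_0$, where $(X_k)_{k\ge0}$ is the unique positive solution of
$$\frac1{X_k}=\frac1\kappa+\frac3{n(k+1-s)}+\frac{k+1}{n(k+1-s+X_{k+1})}.\tag{2}$$
Moreover,
$$0<\frac1s-\frac1\kappa-\frac3{n(1-s)}\le\frac1n,\tag{3}$$
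and as $n\to\infty$,
$$s=\begin{cases}\kappa-\dfrac{\kappa^2(4-\kappa)}{(1-\kappa)n}+O(n^{-2}),&\kappa<1,\\[2mm] 1-\sqrt{3/n}+O(n^{-1}),&\kappa=1,\\[1mm] 1-\dfrac{3\kappa}{(\kappa-1)n}+O(n^{-2}),&\kappa>1.\end{cases}$$
In particular, $\Delta\to\min(2\rho,\rho+\lambda/4)$.

Let $U=\cos^2\Theta$ and $\tau_q=\mathbb EU^q$. Define
$$\Lambda(q)=\rho+\lambda(1-2\tau_q),\qquad \omega=\max_{q\ge1}\frac{\Lambda(q)}q,\qquad r_*=\min(2\rho,\omega).$$

**Theorem 3 (cutoff).** Fix $\rho,\lambda$ and $K\ge2$. Let $\mathcal P_n$ be the set of all laws supported on $\{N\le Kn,\ |v|^2\le Kn\}$. At time $t=c\log n$, as $n\to\infty$,
$$\sup_{P_0\in\mathcal P_n}\|P_t-\Gamma\|_{TV}\to\begin{cases}1,&c<1/r_*,\\0,&c>1/r_*,\end{cases}\qquad \sup_{\substack{P_0\in\mathcal P_n\\ S(P_0)\le Kn}}S(P_t)\to\begin{cases}\infty,&c<1/r_*,\\0,&c>1/r_*.\end{cases}$$

There are three regimes. Put $\lambda_1=1/(2\log2-1)\approx2.59$ and $\lambda_2=\min_{q>1}\frac{2q-1}{1-2\tau_q}\le12$.

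| Collision rate | Cutoff time |
|---|---|
| $\lambda/\rho\le\lambda_1$ | $\log n/\rho$ |
| $\lambda_1<\lambda/\rho<\lambda_2$ | $\log n/\omega$, with $\rho<\omega<2\rho$ |
| $\lambda/\rho\ge\lambda_2$ | $\log n/(2\rho)$ |

The entropy bound of [BB] gives only the upper bound $\log n/\rho$, and does not apply to point masses. I do not determine the cutoff window, and I do not claim that the polynomial factor in (1) is optimal.

For the last result, let $\eta_t=n^{-1}\sum_i\delta_{V_{t,i}}$. Let the finite measures $F_t$ solve the Boltzmann–Kac equation of [BB],
$$\frac d{dt}F_t(\phi)=\rho(\gamma_1-F_t)(\phi)+\lambda\iint\mathbb E[\phi(v\cos\Theta+w\sin\Theta)-\phi(v)]\,F_t(dv)F_t(dw).\tag{4}$$
Let $\mathcal T$ consist of the functions $(1-\cos\xi v)/\xi^2$ and $\sin(\xi v)/(1+\xi^2)$, for $\xi\neq0$. Put
$$d(t)=\|\eta_t(1)-F_t(1)\|_{L^2}+\sup_{\phi\in\mathcal T}\mathbb E|\eta_t(\phi)-F_t(\phi)|.$$

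**Theorem 4 (uniform propagation of chaos).** Suppose $n\ge1$, $F_0(1+v^2)\le K$, and $\mathbb E[\eta_0(1+v^2)^2+\eta_0(v^4)]\le K$. Then
$$\sup_{t\ge0}d(t)\le C(K,\lambda/\rho)\,\big(d(0)+n^{-1/2}\big).$$

For product states with finite fourth moment, $d(0)=O(n^{-1/2})$. This order is optimal even at equilibrium.

In all proofs we rescale time so that $\rho=1$, and we put $\ell=\kappa/n$.

## 2. Two representations

### Gaussian channels

The following construction is in the spirit of [BGLR]. Replacing each rotation by a Haar element of $O(2)$ does not change the process.

Given $N_0=m$, define an $N_t\times m$ matrix $A_t$, starting from $A_0=I$. An arrival appends a zero row, a departure deletes a row, and a collision applies its $O(2)$ matrix to the two rows involved. Then $A_t$ is a contraction, independent of the initial vector $v\in\mathbb R^m$. By induction over the jumps, given $A_t$ and $v$,
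$$V_t\sim\mathcal N(x_t,I-B_t),\qquad x_t=A_tv,\quad B_t=A_tA_t^T.\tag{5}$$
The process $x_t$ is the same particle system, except that particles arrive with zero velocity. In particular $|x_t|\le|v|$. Since also $\sup_{u\le t}N_u$ has all moments, the uses of Dynkin's formula for $x_t$ below are justified.

Call a particle *untouched* if it was present initially and has not collided. We use two symmetries.

**(S1)** Given the times and labels of all jumps, the law of $A_t$ is invariant under sign changes of the rows that are not untouched. Indeed, such a row is either zero, or its sign can be absorbed in the particle's last collision.

**(S2)** For bounded measurable $f$, $\mathbb Ef(A_t^TA_t)$ is a multiple of the identity. Indeed, the law of $A_t^TA_t$ is invariant under conjugation by permutations and by sign changes. The sign of a column is absorbed in that particle's first collision. If there is no such collision, the column is orthogonal to all the others.

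### An auxiliary chain

Let $\Sigma_4=\sum_ix_i^4$ and $\Sigma_{22}=\sum_{i\ne j}x_i^2x_j^2$. Let $K_N=\sum_{i<j}(R_{ij}-I)$, where $R_{ij}$ averages over rotations of the pair. Since $R_{12}(x_1^4+x_2^4)=\frac34(x_1^2+x_2^2)^2$,
$$K_N\Sigma_4=-K_N\Sigma_{22}=-\tfrac{N-1}4\Sigma_4+\tfrac34\Sigma_{22}.$$

Consequently, the generator of $x_t$ acts on the coefficients of $a(N)\Sigma_4+b(N)\Sigma_{22}$ as the generator $J$ of a killed Markov chain. This is a duality of the type introduced in [KMP]. The states are $(j,N)$ with $j\in\{1,2\}$ and $N\ge j$, and $a,b$ are the values of a function at $j=1,2$. The rates are as follows.

| Transition | Rate |
|---|---|
| $N\to N+1$ | $n$ |
| $N\to N-1$ | $N-j$ |
| $j:1\to2$ | $\ell(N-1)$ |
| $j:2\to1$ | $3\ell$ |
| killing | $j$ |

The chain is reversible for the weights $3\pi_{N-1}$ at $(1,N)$ and $n\pi_{N-2}$ at $(2,N)$. In the corresponding orthonormal basis, $-J$ is the sum of the diagonal $N+n$, nearest-neighbour entries of size $O(\sqrt N)$, and a nonnegative operator. Hence its resolvent is compact. By Perron–Frobenius, its lowest eigenvalue $\Delta_J$ is simple, with a strictly positive eigenfunction.

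Let $H_k$ be the monic Hermite polynomials. Wick ordering commutes with rotations, and $H_k$ has Gaussian mean zero for $k\ge1$. Therefore $\mathcal L$ also acts as $J$ on
$$\mathcal H_4=\Big\{a(N)\sum_iH_4(v_i)+b(N)\sum_{i\ne j}H_2(v_i)H_2(v_j)\Big\}\subset L^2(\Gamma).$$
The squared norm here is $8n\sum_N(3\pi_{N-1}a(N)^2+n\pi_{N-2}b(N)^2)$, which matches the weights above.

## 3. Proof of Theorem 2

### Computing $\Delta_J$

Let $\mathcal Gf(M)=n[f(M+1)-f(M)]+M[f(M-1)-f(M)]$. The orthonormal Charlier polynomials
$$c_k(M)=(k!\,n^k)^{-1/2}\sum_{i=0}^k\binom ki(-n)^{k-i}M(M-1)\cdots(M-i+1)\tag{6}$$
satisfy $\mathcal Gc_k=-kc_k$ and $c_k(M+1)=c_k(M)+\sqrt{k/n}\,c_{k-1}(M)$.

Expand $a(M+1)=\sum\alpha_kc_k(M)$ and $b(M+2)=\sum\beta_kc_k(M)$. Put $s=\Delta_J-1$ and $e_k=\alpha_k+\sqrt{(k+1)/n}\,\alpha_{k+1}-\beta_k$. One third of the quadratic form of $-J-\Delta_J$ is
$$Q=\sum_{k\ge0}\Big[(k-s)\alpha_k^2+\frac n3(k+1-s)\beta_k^2+\kappa e_k^2\Big].$$
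This form is nonnegative and has a null vector with $\alpha_0>0$. It would be positive definite if $s\le0$, so $s>0$. Testing with $\alpha_0=\beta_0=1$ and all other coefficients zero gives $s\le n/(n+3)<1$.

Let $X_k$ be the infimum, subject to $\alpha_k=1$, of
$$\sum_{i\ge k}\Big[\kappa e_i^2+\frac n3(i+1-s)\beta_i^2+(i+1-s)\alpha_{i+1}^2\Big].$$
We have $\alpha_k=e_k+\beta_k-\sqrt{(k+1)/n}\,\alpha_{k+1}$. The identity $\min\{\sum y_i^2/r_i:\sum y_i=1\}=1/\sum r_i$ therefore gives (2). Nonnegativity of $Q$ and its null vector give $X_0=s$.

For any $s\in(0,1)$, the map $X_{k+1}\mapsto X_k$ in (2) takes values in $(0,\kappa)$ and has Lipschitz constant $O(1/k)$. So (2) has a unique positive solution, which is the limit of its truncations. This solution is nonincreasing in $s$, so the root of $s=X_0$ is unique.

The first inequality in (3) follows from (2) at $k=0$. For the second, put $R=\frac1\kappa+\frac3{n(1-s)}+\frac1n$. Cauchy–Schwarz gives
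$$\alpha_k^2/R\le\kappa e_k^2+\tfrac n3(1-s)\beta_k^2+(k+1)\alpha_{k+1}^2.$$
Summing over $k$ gives $Q\ge(1/R-s)\sum\alpha_k^2$. At the null vector this yields $1/s\le R$.

The expansions for $\kappa\ge1$ follow directly from (3). For $\kappa<1$, (2) shows that $s$ and $X_1$ both equal $\kappa+O(1/n)$. Substituting this into (2) at $k=0$ gives the stated expansion.

### Showing that $\Delta=\Delta_J$

The spaces $\mathcal H_0=\{f(N)\}$, $\mathcal H_2=\{f(N)\sum_iH_2(v_i)\}$ and $\mathcal H_4$ reduce $\mathcal L$. Collisions act trivially on the first two. There $-\mathcal L$ is equivalent to $-\mathcal G$ and $1-\mathcal G$, with simple spectra $\{0,1,2,\dots\}$ and $\{1,2,\dots\}$.

The Dirichlet form of $\mathcal L$ is
$$\mathcal E(h)=\sum_N\pi_N\Big[(N+n)\|h_N\|^2-2n\langle h_{N+1},h_N\rangle+\frac\lambda n\langle h_N,-K_Nh_N\rangle\Big],$$
where the inner products are Gaussian. Since $1<\Delta_J<2$, it suffices to prove
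$$\mathcal E(h)>\Delta_J\|h\|^2\quad\text{for }0\ne h\perp\mathcal H_0\oplus\mathcal H_2\oplus\mathcal H_4\text{ in the form domain}.\tag{7}$$
As in [BLV], we reduce to two dimensions at each $N$. Here the different values of $N$ are coupled, and we handle this by a rearrangement.

Use the Hoeffding decomposition $h_N=\sum_jh_N^{(j)}$. Here $h_N^{(j)}=\sum_{|I|=j}g_{N,j}(v_I)$, and $g_{N,j}$ is centred in each variable. We have $h_N^{(0)}=0$ and $g_{N,1}\perp H_2,H_4$. For $N\ge1$ define $r_N$ and angles in $[0,\pi/2]$ by
$$r_N=\sqrt{\pi_N}\,\|h_N\|,\qquad\cos\phi_N=\frac{\|h_N^{(1)}\|}{\|h_N\|},\qquad\cos^2\theta_N=\frac3{N+2}.$$
If $h_N=0$, set $\phi_N=\theta_N$.

Let $\tilde h\in\mathcal H_4$ have coefficients $a,b\ge0$, the same $r_N$, and angles $\tilde\phi_N=\phi_N\wedge\theta_N$. In $\mathcal H_4$, the angle $\theta_N$ corresponds to the radial direction $a(N)=b(N)$. We claim that $\mathcal E(h)\ge\mathcal E(\tilde h)$.

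*Cross terms.* We have
$$\langle h^{(j)}_{N+1},h_N^{(j)}\rangle=\binom Nj\langle g_{N+1,j},g_{N,j}\rangle\le\sqrt{\tfrac{N+1-j}{N+1}}\,\|h_{N+1}^{(j)}\|\,\|h_N^{(j)}\|.$$
Hence $n\pi_N\langle h_{N+1},h_N\rangle\le\sqrt n\,r_Nr_{N+1}G(\phi_N,\phi_{N+1})$, where
$$G(x,y)=\sqrt N\cos x\cos y+\sqrt{N-1}\sin x\sin y.$$
The corresponding relation for $\tilde h$ is an equality.

Write $\phi=(\phi_N,\phi_{N+1})$ and $\theta=(\theta_N,\theta_{N+1})$. Since $\partial_x\partial_yG\ge0$,
$$G(\phi\wedge\theta)+G(\phi\vee\theta)\ge G(\phi)+G(\theta).$$
By Cauchy–Schwarz,
$$G(\phi\vee\theta)\le\sqrt{N-\sin^2\theta_{N+1}}=\sqrt{\tfrac{N(N+2)}{N+3}}=G(\theta).$$
Thus $G(\phi\wedge\theta)\ge G(\phi)$, which is the required comparison.

*Collision terms.* Let $N\ge2$, and let $\Pi$ be the projection onto radial functions. The exact Kac gap [CCL], applied on each sphere, states that
$$-K_N\ge\tfrac{N+2}4(I-\Pi).$$
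By Section 2, equality holds on $\mathcal H_4$.

The projection $\Pi$ preserves Hermite degree and vanishes in odd degrees. In degree $2k$ its range is spanned by $\sum_{|\alpha|=k}\frac{k!}{\alpha!}\prod_iH_{2\alpha_i}(v_i)$. This function has squared norm $4^kk!\,(N/2)_k$, where $(\cdot)_k$ is the rising factorial. Its squared cosine with $\sum_iH_{2k}(v_i)$ is therefore $N(1/2)_k/(N/2)_k$. This equals $\cos^2\theta_N$ at $k=2$ and is strictly decreasing in $k$.

So $h_N^{(1)}$, if nonzero, makes an angle greater than $\theta_N$ with the radial functions. The triangle inequality for angles gives
$$\sqrt{\pi_N}\,\|(I-\Pi)h_N\|\ge r_N\sin(\theta_N-\tilde\phi_N)=\sqrt{\pi_N}\,\|(I-\Pi)\tilde h_N\|,$$
with strict inequality if $\phi_N<\theta_N$.

We conclude that $\mathcal E(h)\ge\mathcal E(\tilde h)\ge\Delta_J\|h\|^2$. If both were equalities, $\tilde h$ would be the positive eigenfunction and would satisfy $a(N)=b(N)$ for all $N\ge2$. Subtracting the eigenvalue equations at $(1,2)$ and $(2,2)$ would give $a(1)=0$, a contradiction. This proves (7). ∎

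## 4. Moment estimates

For $q\in[1,2]$ put
$$k=\frac{\lambda(1-2\tau_q)}n,\qquad\Lambda_n(q)=1+\frac{nk}{1+k},\qquad\Delta_q=\min(\Lambda_n(q),\Delta).$$
Then $\Lambda_n(q)\to\Lambda(q)$ as $n\to\infty$. Since $\tau_2=3/8$, (3) gives $\Lambda_n(2)>\Delta$.

**Lemma 5.** Given $N_0=m$ and $v\in\mathbb R^m$, with $C$ depending only on $\lambda$,
$$\mathbb E\operatorname{tr}B_t^2\le C(1+t)^2e^{-\Delta t}\,m(1+m/n),\tag{8}$$
$$\mathbb E\sum_i\min(|x_{t,i}|^{2q},x_{t,i}^4)\le Ce^{-\Lambda_n(q)t}\sum_i|v_i|^{2q}+C(1+t)^2e^{-\Delta_qt}\frac{|v|^4}n.\tag{9}$$

*Proof.* Let $a_t(N)$ and $b_t(N)$ be the probabilities that the auxiliary chain, started at $(1,N)$ and $(2,N)$ respectively, is alive with $j=1$ at time $t$. By duality,
$$\mathbb E\Sigma_4(x_t)=a_t(m)\Sigma_4(v)+b_t(m)\Sigma_{22}(v).\tag{10}$$

*Step 1: pointwise bounds for the chain.* Order the states coordinatewise, with the cemetery on top. The arrival rate and the rate of $2\to1$ are constant. The rate of $1\to2$ increases with $N$, the departure rate decreases with $j$, and the killing rate increases with $j$. So ordered copies can be coupled to stay ordered. It follows that $a_t(N),b_t(N)\le a_t(1)$.

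Now realize the chain with $N-j$ spectators, arriving at rate $n$. Each has a death clock of rate $1$ and a second clock of rate $\ell$. If the second clock rings while $j=1$, that spectator is removed and $j$ becomes $2$. A jump $2\to1$ creates a new spectator.

With probability $(1+\ell)^{-1}$, independently of everything else, an initial spectator dies before its second clock rings and so has no effect on $j$. Thus $a_t(1+M)\ge(1+\ell)^{-M}a_t(1)$. Average over $M$ with the weights $\pi_M$ and use the spectral theorem:
$$e^{-\kappa}a_t(1)\le\sum_M\pi_Ma_t(1+M)=\frac{\langle1_{j=1},e^{tJ}1_{j=1}\rangle}{\|1_{j=1}\|^2}\le e^{-\Delta t}.$$
For $b_t$, we can also condition on the first jump $2\to1$, whose time has density at most $3\ell e^{-2u}$. Since $\Delta<2$, we obtain
$$a_t(N)\le e^{\kappa-\Delta t},\qquad b_t(N)\le\min(1,3\ell t)\,e^{\kappa-\Delta t}.\tag{11}$$

*Step 2: proof of (8).* Only departures change $\operatorname{tr}B_t^2$ and $|x_t|^4$. This gives
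$$\frac d{dt}\mathbb E\operatorname{tr}B_t^2=-2\,\mathbb E\operatorname{tr}B_t^2+\mathbb E\sum_i(B_t)_{ii}^2,\qquad\frac d{dt}\mathbb E|x_t|^4=-2\,\mathbb E|x_t|^4+\mathbb E\Sigma_4(x_t).$$
Averaging (10) over $v\sim\gamma_m$ gives $3\,\mathbb E\sum_i(B_t)_{ii}^2=3m\,a_t(m)+m(m-1)b_t(m)$. Integrating the two equations with (11) proves (8), and also
$$\mathbb E|x_t|^4\le C(1+t)e^{-\Delta t}|v|^4.\tag{12}$$

*Step 3: proof of (9).* Let $\psi(y)=\min(y^q,y^2)$ and $\Phi(x)=\sum_i\psi(x_i^2)$. For $0\le u\le1$ we have $\psi(uy)\le u^q\psi(y)$. Also $\psi(y)-y^2$ is concave and vanishes at $0$, so
$$\psi(y+y')\le\psi(y)+\psi(y')+2yy'.$$
A collision splits $x_i^2+x_j^2$ in the proportions $U$ and $1-U$. Since $2\tau_q\le1$, it follows that
$$\tfrac\lambda nK_N\Phi\le-k(N-1)\Phi+\tfrac\lambda n|x|^4.$$

Arrivals and departures send $f(N-1)\Phi$ to $((\mathcal G-1)f)(N-1)\,\Phi$. The solution of $\partial_tf=(\mathcal G-1-kM)f$ with $f_0=1$ is
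$$f_t(M)=z_t^M\exp\Big(-t-n\int_0^t(1-z_u)\,du\Big),\qquad1-z_t=\frac{k}{1+k}\big(1-e^{-(1+k)t}\big).$$
Since $nk\le\kappa$, it satisfies $f_t\le e^{\kappa-\Lambda_n(q)t}$. Dynkin's formula for $f_{t-u}(N_u-1)\Phi(x_u)$ gives
$$\mathbb E\Phi(x_t)\le e^{\kappa-\Lambda_n(q)t}\Phi(v)+\frac\lambda n\int_0^te^{\kappa-\Lambda_n(q)(t-u)}\,\mathbb E|x_u|^4\,du.$$
Inserting (12) proves (9). ∎

## 5. Proof of Theorem 1

For a contraction $A$, let $T_A\nu$ be the law of $Av+(I-AA^T)^{1/2}Z$, where $v\sim\nu$ and $Z$ is an independent standard Gaussian. The next lemma is a known inequality of Brascamp–Lieb type. We include the Fisher information proof; compare [BHL].

**Lemma 6.** If $A$ is a random contraction with $\mathbb EA^TA=\theta I$, then $\mathbb E\operatorname{Ent}(T_A\nu)\le\theta\operatorname{Ent}(\nu)$.

*Proof.* If $\nu=h\gamma$, then $T_A\nu$ has relative density $h_A(y)=\mathbb E_Zh(A^Ty+(I-A^TA)^{1/2}Z)$. Cauchy–Schwarz gives
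$$\int\frac{|\nabla h_A|^2}{h_A}\,d\gamma\le\int\frac{|A\nabla h|^2}h\,d\gamma.$$
So the relative Fisher information satisfies $\mathbb E\,\mathcal I(T_A\nu)\le\theta\,\mathcal I(\nu)$. The map $T_A$ commutes with the Ornstein–Uhlenbeck semigroup $T_{e^{-u}I}$. Now apply de Bruijn's identity $\operatorname{Ent}(\nu)=\int_0^\infty\mathcal I(T_{e^{-u}I}\nu)\,du$. ∎

Applied directly to $A_t$, this lemma gives only the rate $1$. We will apply it to the large singular values alone. For the small ones, the random signs in (S1) turn a quadratic cost into a quartic one.

**Proposition 7.** For $q\in[1,2]$,
$$S(P_t)\le Ce^{-\Lambda_n(q)t}\,\mathbb E_{P_0}\sum_i|v_i|^{2q}+C(1+t)^2e^{-\Delta_qt}\mathcal M(P_0).\tag{13}$$
If $P_0$ is a point mass, the same bound holds for $\|P_t-\Gamma\|_{TV}^2$, with the entropy term omitted from $\mathcal M$.

*Proof.* Condition on $N_0=m$, and write $\nu=\nu_m$, $A=A_t$, $B=B_t$, $x=x_t$.

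*Step 1: the particle number.* By (6), $c_k(m)^2\le(m+n)^{2k}/(k!\,n^k)$. Using $D\le\log(1+\chi^2)$,
$$D(\operatorname{Law}N_t\|\mathrm{Poi}(n))\le\log\sum_ke^{-2kt}c_k(m)^2\le e^{-2t}\frac{(m+n)^2}n.\tag{14}$$

*Step 2: splitting the channel.* Use the singular value decomposition to write $A=A'+A''$, where $A'$ carries the singular values greater than $1/2$. Let $B'=A'A'^T$ and $B''=A''A''^T$. Take independent standard Gaussians $Z,Z'$, and put
$$w=v+Z',\qquad y=A''w,\qquad V=A'v+y+(I-B'-2B'')^{1/2}Z.$$
Given $A$ and $v$, this vector has the law (5).

Let $\nu^w$ be the law of $v$ given $w$, let $\mathsf p$ be the law of $V$ given $(A,w)$, and let $\mathsf q=\mathcal N(y,I)$. Under $\mathsf p$, the components of $V$ in $\operatorname{Ran}A'$ and in its orthogonal complement are independent. Therefore
$$D(\mathsf p\|\mathsf q)=\operatorname{Ent}(T_{A'}\nu^w)+\operatorname{Ent}(\mathcal N(0,I-2B''))\le\operatorname{Ent}(T_{A'}\nu^w)+2\operatorname{tr}B^2.$$
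Here we used $-u-\log(1-u)\le u^2$ on $[0,1/2]$.

*Step 3: averaging over signs.* Let $\bar{\mathsf p},\bar{\mathsf q}$ be the averages of $\mathsf p,\mathsf q$ over the sign changes in (S1). By (S1), the law of $V_t$ given the jump times and labels is the average of $\bar{\mathsf p}$ over $(A,w)$.

If $i$ is untouched, then $B_{ii}=1$. Since $B\le I$, the $i$th coordinate vector lies in $\operatorname{Ran}A'$, and so $y_i=0$. Consequently,
$$\frac{d\bar{\mathsf q}}{d\gamma}(z)=\prod_ie^{-y_i^2/2}\cosh(y_iz_i),\qquad\log\int\frac{d\bar{\mathsf q}}{d\gamma}\,d\bar{\mathsf q}=\sum_i\log\cosh(y_i^2)\le\sum_i\varphi(y_i),$$
where $\varphi(y)=\min(y^2,y^4)$. The variational inequality for entropy gives
$$\operatorname{Ent}(\bar{\mathsf p})=D(\bar{\mathsf p}\|\bar{\mathsf q})+\int\log\frac{d\bar{\mathsf q}}{d\gamma}\,d\bar{\mathsf p}\le2D(\bar{\mathsf p}\|\bar{\mathsf q})+\sum_i\varphi(y_i).$$
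By data processing and Step 2,
$$\operatorname{Ent}(\bar{\mathsf p})\le2\operatorname{Ent}(T_{A'}\nu^w)+4\operatorname{tr}B^2+\sum_i\varphi(y_i).\tag{15}$$

*Step 4: expectations.* If $m=0$, the right side of (15) vanishes. Otherwise (S2) gives $\mathbb EA'^TA'=\theta I$, with $\theta\le4\,\mathbb E\operatorname{tr}B^2/m$. The mutual information $I(v;w)$ is at most $\frac12\mathbb E|v|^2$. Hence
$$\mathbb E\operatorname{Ent}(\nu^w)=\operatorname{Ent}(\nu)+I(v;w)\le\operatorname{Ent}(\nu)+\tfrac12\mathbb E|v|^2.$$
Since $A'$ is independent of $w$, Lemma 6 bounds $\mathbb E\operatorname{Ent}(T_{A'}\nu^w)$ by $\theta$ times this quantity.

Next, $y=x-A'v+A''Z'$, and $\varphi(a+b+c)\le81(\varphi(a)+b^2+c^4)$. So
$$\mathbb E\sum_i\varphi(y_i)\le81\Big(\mathbb E\sum_i\varphi(x_i)+\theta\,\mathbb E|v|^2+3\,\mathbb E\operatorname{tr}B^2\Big).$$
Altogether,
$$\mathbb E\operatorname{Ent}(\bar{\mathsf p})\le C\,\frac{\mathbb E\operatorname{tr}B^2}m\big(\operatorname{Ent}(\nu)+m+\mathbb E|v|^2\big)+C\,\mathbb E\sum_i\varphi(x_i).$$

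Now average over $m$. The chain rule and convexity give
$$S(P_t)\le D(\operatorname{Law}N_t\|\mathrm{Poi}(n))+\mathbb E\operatorname{Ent}(\bar{\mathsf p}).$$
Since $\varphi(x)\le\min(|x|^{2q},x^4)$, (13) follows from (14) and Lemma 5.

For a point mass, note that $\mathbb P(A'\ne0)\le16\,\mathbb E\operatorname{tr}B^2$. On $\{A'=0\}$ the first term on the right of (15) vanishes. Apply Pinsker's inequality to (15) on this event, and to (14). The same estimates then give the total variation bound. ∎

**Proof of Theorem 1(a).** Take $q=2$ in (13) and use $\Lambda_n(2)>\Delta$.

**Proof of (b).** Let $P^b$ be the state with exactly one particle, whose velocity has law $\mathcal N(b,1)$. From this state, given $A_t$, the vector $V_t$ is $bx_t$ plus a centred Gaussian. Here $x_t$ starts from one particle of velocity $1$.

Suppose the bound holds with $C'e^{-rt}$, where $r>\Delta$. Take $P_0=(1-b^{-4})\Gamma+b^{-4}P^b$. By convexity of entropy, the last factor in (1) is bounded uniformly in $b\ge1$.

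The event $E=\{|V|\ge t\}$ has $\Gamma(E)=O(e^{-t^2/4})$. The variational inequality applied to $1_E$ gives
$$\tfrac12b^{-4}\,\mathbb P(b|x_t|\ge t)\le P_t(E)\le S(P_t)+(e-1)\Gamma(E)\le C''e^{-rt}.$$
Thus $\mathbb P(|x_t|\ge u)\le2C''t^4u^{-4}e^{-rt}$ for $0<u\le1\le t$. Integrate against $4u^3\,du$ over $[e^{-rt},1]$ and use $|x_t|\le1$. This gives $\mathbb E|x_t|^4=O(t^5e^{-rt})$.

On the other hand, (10) gives $\mathbb E|x_t|^4\ge a_t(1)\ge e^{tJ}((1,1),(1,1))$. By the spectral theorem and positivity of the lowest eigenfunction, this is at least $ce^{-\Delta t}$ with $c>0$. This is a contradiction.

**Proof of (c).** We have $S(P^b)=b^2/2-\log\pi_1$ and $\mathbb E|V_t|^2\ge b^2e^{-t}$. For $\theta<1/2$, the variational inequality applied to $\theta|V|^2$ gives $S(P_t)\ge\theta b^2e^{-t}-C_{\theta,n}$. Let $b\to\infty$, and then $\theta\uparrow1/2$. ∎

## 6. Proof of Theorem 3

The function $\Lambda$ is increasing and concave on $[0,\infty)$. Differentiating the beta integral $\tau_q=\mathrm B(q+\frac12,\frac12)/\pi$ gives
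$$\Lambda'(1)=\lambda(2\log2-1),\qquad\Lambda'(2)=\tfrac34\lambda\big(2\log2-\tfrac76\big)<\lambda/6.$$
By concavity, $\omega=1$ exactly when $\Lambda'(1)\le1$. By definition, $\omega\ge2$ exactly when $\lambda\ge\lambda_2$. This gives the three regimes.

### Upper bound

There is $q\in[1,2]$ with $\Lambda(q)\ge qr_*$. If $\lambda\ge12$, take $q=2$. If $\lambda<12$, then $2\Lambda'(2)<\lambda/3<\Lambda(2)$, so the maximum defining $\omega$ is attained in $[1,2]$.

Also $\Delta\to\min(2,\Lambda(2))\ge r_*$. For the initial states considered, $\sum|v_i|^{2q}\le(Kn)^q$ and $\mathcal M=O(n)$, with the entropy term omitted in the total variation case. At $t=c\log n$, the bound in Proposition 7 is therefore at most
$$n^{q(1-cr_*)+o(1)}+n^{1-cr_*+o(1)}.$$
This tends to $0$ when $c>1/r_*$. For total variation, convexity reduces the claim to point masses.

### Lower bound

It suffices to find $P_0\in\mathcal P_n$ with $S(P_0)\le2n$, and an event whose probability tends to $1$ under $P_t$ and to $0$ under $\Gamma$. Such an event also forces $S(P_t)\to\infty$.

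If $c<1/2$, take the empty state, which has entropy $n$. Then $N_t\sim\mathrm{Poi}(n-n^{1-c})$, and Chebyshev's inequality separates this law from $\mathrm{Poi}(n)$.

Now let $c<1/\omega$. As in [JM], the obstruction is a surviving fast particle. We establish its survival with an exponential functional.

Let $q_*$ attain $\omega$, and put $\beta=\Lambda'(q_*)$ and $\alpha_0=\Lambda(q_*)-q_*\beta\ge0$. Either $q_*=1$ or $\alpha_0=0$. In both cases,
$$\alpha_0+\beta=\omega,\qquad\Lambda(p)\le\alpha_0+\beta p\quad(p\ge0).\tag{16}$$
Choose $\alpha>\alpha_0$ and $\delta>0$ with $c(\alpha+\beta)+3\delta<1$.

*The initial state.* Take $\lfloor n\rfloor$ independent velocities. Of these, $\lceil n^{c\alpha+\delta}\rceil$ are uniform on $[b,b+1]$, where $b^2=n^{c\beta+2\delta}$. The others are uniform on $[0,1]$. Then $|v|^2\le n+o(n)$ and $S(P_0)\le(\frac12\log2\pi+\frac16+o(1))n$. So the state is admissible for large $n$.

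*The functional.* Fix a small $\varepsilon>0$. Let $g(y)=e^{-\varepsilon y_-^2}$, where $y_-=\max(-y,0)$ and $g(-\infty)=0$. With $p(y)=2\varepsilon y_-$,
$$g'=pg,\qquad g(y-z)\ge g(y)e^{-p(y)z-\varepsilon z^2}\quad(z\ge0).\tag{17}$$
For $0\le u\le t$ define
$$y_i=\log x_{u,i}^2-2\delta\log n-\beta(t-u),\qquad Y_u=\sum_ig(y_i),$$
$$\theta_u=\tfrac\varepsilon2e^{-\alpha(t-u)},\qquad\Psi_u=e^{-\theta_uY_u}.$$
Then $\Psi_0\le e^{-\varepsilon n^\delta/2}$.

Call particle $i$ *hot* if $x_{u,i}^2\ge n^\delta$, and *cold* otherwise. Since $|x_u|^2\le2n$, at most $2n^{1-\delta}$ particles are hot. A cold particle has $g(y_i)\le\zeta:=e^{-\varepsilon\delta^2\log^2n}$.

Let $T$ be the first time that $|N_u-n|>\varepsilon n$. The process $N_u-n$ has drift $-(N_u-n)$, and its martingale part $W$ satisfies $\mathbb EW_t^2\le2nt$. Integration by parts gives $\sup_{u\le t}|N_u-n|\le1+2\sup_{u\le t}|W_u|$. By Doob's inequality, $\mathbb P(T\le t)\to0$.

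*The drift.* Before $T$, and for large $n$, each particle collides at rate at most $(1+\varepsilon)\lambda$. Each hot particle collides with cold ones at rate at least $(1-2\varepsilon)\lambda$.

At a jump, the increment of $Y$ is at least $Y^+-Y^-$, defined as follows.

- $Y^-$ is the sum of $g(y_i)$ over the departing or colliding particles.
- $Y^+=g(y_i+\log U)+g(y_i+\log(1-U))$ when a hot particle $i$ meets a cold one, and $Y^+=0$ otherwise.

This uses that $g$ is nondecreasing. Since $Y^\pm\in[0,2]$ and $\theta_u\le\varepsilon/2$,
$$e^{\theta_u(Y^--Y^+)}-1\le\theta_u\big[(1+\varepsilon)Y^--(1-\varepsilon)Y^+\big].$$
By (17), the drift of $\Psi_u$ before $T$ is at most
$$\theta_u\Psi_u\Big[Cn\zeta-\sum_{i\text{ hot}}g(y_i)R_\varepsilon(p(y_i))\Big],$$
where
$$R_\varepsilon(p)=\alpha+\beta p+2\lambda(1-\varepsilon)(1-2\varepsilon)\,\mathbb E\big[U^pe^{-\varepsilon\log^2U}\big]-(1+\varepsilon)^2(1+\lambda).$$
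As $\varepsilon\to0$, $R_\varepsilon(p)\to\alpha+\beta p-\Lambda(p)$ uniformly in $p\ge0$. By (16) the limit is at least $\alpha-\alpha_0>0$. Fix $\varepsilon$ so that $R_\varepsilon\ge0$. Then
$$\mathbb E\Psi_{t\wedge T}\le e^{-\varepsilon n^\delta/2}+Ctn\zeta\to0.$$

*Conclusion.* With probability tending to $1$, we have $T>t$ and $Y_t\ge1$. The cold particles contribute $o(1)$ to $Y_t$, so a hot particle exists at time $t$. By (5), $\max_i|V_{t,i}|\ge n^{\delta/2}/2$ with probability tending to $1$. Under $\Gamma$, the probability of this event tends to $0$. ∎

## 7. Proof of Theorem 4

We use a version in expectation of the Fourier metric of [GTW]. Constants may now depend on $K$. Put
$$\varepsilon=d(0)+n^{-1/2},\quad M=\eta_t(1),\quad E=\eta_t(v^2),\quad Q=\eta_t(v^4),\quad m=F_t(1).$$

*Moments.* Both $m$ and $F_t(v^2)$ solve $\dot y=1-y$, so they are bounded. The process $M-m$ has drift $-(M-m)$ and predictable quadratic variation rate $(1+M)/n$. Hence $\|M-m\|_{L^2}\le C\varepsilon$ and $\|M\|_{L^2}\le C$ for all $t$. Direct computation gives
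$$\mathcal LE^2\le-E^2+2E+3/n,\qquad\mathcal LQ\le3+3\kappa E^2-Q-\ell(N-1)Q.$$
Therefore, uniformly in $t$,
$$\mathbb E[E_t^2]+\mathbb EQ_t+\int_0^te^{-(t-u)}\,\mathbb E[\ell(N_u-1)Q_u]\,du\le C.\tag{18}$$

*Even part.* Let $X(\xi)=\eta_t(1-\cos\xi v)$, $f(\xi)=F_t(1-\cos\xi v)$ and $Z=X-f$. Put $\delta_t=\sup_{\xi\neq0}\mathbb E|Z(\xi)|/\xi^2$. The second moment bounds show that $\sup_t\delta_t<\infty$.

The drift of $X(\xi)$ is the right side of (4) evaluated at $\eta_t$, up to diagonal terms of size $O(\xi^2E/n)$. Let the subscripts $c$ and $s$ denote evaluation at $\xi\cos\Theta$ and $\xi\sin\Theta$. The collision term is
$$\lambda\,\mathbb E_\Theta[M(X_c+X_s)-X_cX_s]-\lambda MX.$$
The expression in brackets, minus its counterpart for $F_t$, equals
$$Z_c(M-X_s)+Z_s(m-f_c)+(M-m)(f_c+X_s).$$
We have $|M-X_s|\le M$ and $|m-f_c|\le m$. Using $\cos^2\Theta+\sin^2\Theta=1$, Cauchy–Schwarz and (18), we obtain
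$$dZ(\xi)=\big[-(1+\lambda m)Z(\xi)+R\big]dt+dW,\qquad\mathbb E|R|\le\xi^2(\lambda m\,\delta_t+C\varepsilon).$$
Here $W$ is a martingale with predictable quadratic variation rate at most $C\xi^4n^{-1}(1+Q+\ell(N-1)Q)$.

Apply Duhamel's formula with the deterministic damping $1+\lambda m$. By (18), the stochastic integral has $L^2$ norm at most $C\xi^2n^{-1/2}$. With $\bar m=\sup_tm$, this gives
$$\sup_t\delta_t\le C\varepsilon+\frac{\lambda\bar m}{1+\lambda\bar m}\sup_t\delta_t.$$
Hence $\sup_t\delta_t\le C\varepsilon$.

*Odd part.* The gain term in (4) vanishes for $\sin\xi v$. So $Z'=(\eta_t-F_t)(\sin\xi v)$ has drift
$$-(1+\lambda m)Z'+O\big((|M-m|+n^{-1})M\big),$$
and predictable quadratic variation rate at most $C(1+M^2)/n$. Duhamel's formula gives $\mathbb E|Z'_t|\le\mathbb E|Z'_0|+C\varepsilon$. Dividing by $1+\xi^2$ completes the proof. ∎
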